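\documentclass[11pt]{amsart}
\usepackage{times}
\usepackage{amsthm, amssymb, amsmath, a4wide}
\usepackage{enumitem}
\usepackage[colorlinks]{hyperref}

\newtheorem{thm}[subsection]{Theorem}
\newtheorem{cor}[subsection]{Corollary}
\newtheorem{lemma}[subsection]{Lemma}
\newtheorem{prop}[subsection]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[subsection]{Definition}
\newtheorem{example}[subsection]{Example}
\newtheorem{problem}[subsection]{Problem}
\newtheorem{rem}[subsection]{Remark}

\newcommand{\ff}{\mathbb{F}}
\newcommand{\aff}{\mathbb{A}}
\newcommand{\pp}{\mathbb{P}}
\newcommand{\gm}{\mathbb{G}_m}
\newcommand{\ql}{\bar{\mathbb{Q}}_\ell}
\newcommand{\scrF}{\mathcal{F}}
\newcommand{\scrH}{\mathcal{H}}
\newcommand{\scrK}{\mathcal{K}}
\newcommand{\scrL}{\mathcal{L}}
\newcommand{\scrN}{\mathcal{N}}
\newcommand{\pD}{{}^pD}
\newcommand{\pH}{{}^pH}
\DeclareMathOperator{\vol}{Vol}
\DeclareMathOperator{\conv}{conv}
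\DeclareMathOperator{\sw}{Sw}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\FT}{FT}
\DeclareMathOperator*{\avg}{Avg}

\title[Counting exceptional characters on tori]{A B\'ezout inequality for generic vanishing and counting exceptional characters of exponential sums}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider the problem of counting the multiplicative characters for which the twist of a perverse sheaf on $\gm^n$ has cohomology outside the middle degree. These characters are responsible for the failure of square root cancellation in sums over $(\ff_q^*)^n$. Gabber and Loeser [Duke Math.\ J.\ 83, 1996] proved that they are rare, and Forey, Fres\'an and Kowalski proved that $O(q^{n-j})$ of them give cohomology in degree $j$. We show that there are at most $(r-\chi)(q-1)^{n-j}$ such characters, where $r$ is the generic rank of the additive Fourier transform of the sheaf and $\chi$ is its Euler characteristic. This bound is attained, and it has an analogue for every product set of characters, however small. For the exponential sums attached to an arbitrary Laurent polynomial, degenerate or not, the constant is at most the normalized volume of the Newton polytope. We obtain asymptotically the same constant on non-split tori.
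\end{abstract}

\maketitle

\tableofcontents

\section{Introduction} \label{sec:intro}
Let $f$ be a Laurent polynomial in $n$ variables over $\ff_q$ and $\psi$ be a nontrivial additive character. The motivation for this article comes from the sums
\begin{align*}
S(f,\eta) := \sum_{x \in (\ff_q^*)^n} \eta(x)\psi(f(x)),
\end{align*}
where $\eta$ is a multiplicative character. Suppose the Newton polytope $\Delta$ of $f$ has dimension $n$, and write $\vol(\Delta)$ for $n!$ times its Euclidean volume. If $f$ is ``non-degenerate'', then the corresponding cohomology sits in the middle degree, and $|S(f,\eta)| \leq \vol(\Delta)q^{n/2}$ for every $\eta$ \cite{AS93, DL91}. If $f$ is ``degenerate'', then some ``exceptional'' characters may produce cohomology in higher degrees, and the estimate can fail. The same happens when $\psi(f(x))$ is replaced by the trace function of any perverse sheaf, which suggests the following problem.

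\begin{problem} \label{problem0}
Given a perverse sheaf $M$ on $\gm^n$ and $j \geq 1$, find an explicit and sharp bound for the number of characters $\eta$ such that the twist of $M$ by $\eta$ has nonzero compactly supported cohomology in degree $j$.
\end{problem}

\subsection{}
We solve Problem \ref{problem0} by integrating out the variables in a fixed order, and recording the set $I$ of steps at which an irreducible constituent is constant along the fibers. This attaches to every twist of $M$ a collection of {\em flag multiplicities} indexed by the subsets $I$ of $\{1, \ldots, n\}$. They bound the Betti numbers from above. They also satisfy a B\'ezout type inequality, in which the multiplicity indexed by $I$ has weight $(q-1)^{|I|}$ and the role of the B\'ezout number is played by the generic rank of the {\em additive} Fourier transform of $M$.

\subsection{}
The results are stated in Section \ref{sec:overview}. Part \ref{part:flag} treats arbitrary perverse sheaves, and Part \ref{part:newton} derives the estimates in terms of Newton polytopes. Section \ref{sec:clean} is needed only for the statements about forgetting supports.

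\subsection{Earlier work} \label{sec:earlier}
Generic vanishing on tori is due to Gabber and Loeser \cite{GL96}. For $n = 1$, explicit bounds on the number of bad characters are part of Katz's theory of finite field Mellin transforms \cite{Ka12}. For additive characters, stratification theorems were proved by Katz and Laumon \cite{KL85} and by Fouvry and Katz \cite{FK01}.

\subsubsection{}
Forey, Fres\'an and Kowalski \cite{FFK} proved a stratified vanishing theorem for all connected commutative groups. In the situation of Problem \ref{problem0} it gives the bound $O(q^{n-j})$ as $\ff_q$ runs over the extensions of a fixed field. For tori their argument does not control how the implied constant depends on $M$, and they raised the question of such control, which is needed as soon as the characteristic is allowed to vary. The closest result to ours that we know of is that of Bah and Shuddhodan \cite{BS26}\footnote{We have not consulted the text of this preprint, and describe it from our recollection of its announcement. None of our arguments depends on it.}, according to which the constant for $\gm^n$ can be taken to depend only on $n$ and on the complexity of $M$ in the sense of \cite{QST}. Our bound implies this uniformity (Remark \ref{rem:complexity}). What we add is the optimal constant, the extension to arbitrary product sets of characters, the bound by the volume of the Newton polytope, and its version for non-split tori.

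\subsubsection{}
Two ingredients of our method have precedents. Fibering a torus by copies of $\gm$ and discarding finitely many characters at each step goes back to \cite{GL96}. Bounding Betti numbers by Euler characteristics of generic auxiliary objects is the method of Katz \cite{Ka01}, which was developed for perverse sheaves in \cite{QST} and by Wan and Zhang \cite{WZ25}. We use neither resolution of singularities nor alterations.

\section{An overview of the main results} \label{sec:overview}

\subsection{Set up} \label{sec:setup}
All varieties are over an algebraic closure $k$ of $\ff_p$ unless a finite field is specified. Complexes are bounded constructible complexes of $\ql$-sheaves with $\ell \neq p$, and we ignore Tate twists. We write $T_n := \gm^n$, with coordinates $x_1, \ldots, x_n$; in particular $T_0$ is a point. For a complex $K$ on $T_n$, put
\begin{align*}
h^j(K) := \dim H^j_c(T_n, K), \qquad \chi(K) := \sum_j (-1)^j h^j(K).
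\end{align*}
We fix a nontrivial additive character of $\ff_p$, and write $\scrL(g)$ for the Artin--Schreier sheaf of a regular function $g$.

By a {\em character of $\gm$} we mean a character $\theta$ of its fundamental group of finite order prime to $p$, and we write $\scrK_\theta$ for the corresponding Kummer sheaf. A {\em character of $T_n$} is a tuple $\eta = (\eta_1, \ldots, \eta_n)$ of characters of $\gm$, and the twist of $K$ by $\eta$ is
\begin{align*}
K_\eta := K \otimes \scrK_{\eta_1}(x_1) \otimes \cdots \otimes \scrK_{\eta_n}(x_n).
\end{align*}
A {\em box of width $N$}, where $N \geq 1$, is a set $\Gamma = \Gamma_1 \times \cdots \times \Gamma_n$ in which each $\Gamma_i$ is a finite set of at least $N$ characters of $\gm$. For example, the characters of $(\ff_q^*)^n$ form a box of width $q-1$. We write $\avg$ for the average over a finite set.

\subsection{}
Let $M$ be a perverse sheaf on $T_n$. For generic $t \in k^n$ the numbers
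\begin{align*}
r(M) &:= \chi\Big(M \otimes \scrL\big(\textstyle\sum_i t_ix_i\big)\Big), &
r^\pm(M) &:= \chi\Big(M \otimes \scrL\big(\textstyle\sum_i t_i(x_i + x_i^{-1})\big)\Big)
\end{align*}
do not depend on $t$ (Lemma \ref{lemma:fourier}). The first one is the generic rank of the Fourier transform of the extension of $M$ by zero to $\aff^n$. We define the {\em excess} of $M$ as
\begin{align*}
e(M) := r(M) - \chi(M).
\end{align*}

\begin{example} \label{ex:gauss}
Let $1 \leq m \leq n$ and $M := \scrL(x_{m+1} + \cdots + x_n)[n]$. The K\"unneth formula gives
\begin{align*}
h^j(M_\eta) =
\begin{cases}
\binom{m}{j} & \text{if}\ \eta_1 = \cdots = \eta_m = 1,\\
0 & \text{otherwise,}
\end{cases}
\end{align*}
as well as $\chi(M) = 0$ and $r(M) = e(M) = 1$. Thus exactly $e(M)(q-1)^{n-m}$ characters of $(\ff_q^*)^n$ produce cohomology in degree $m$.
\end{example}

\begin{example} \label{ex:degenerate}
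Exceptional characters also occur when the Newton polytope has full dimension. Let $f = (x_1-1)(x_2-1)x_3$, whose Newton polytope has normalized volume $2$. Summing first over $x_3$ shows that $S(f,\eta) = q(q-2)$ if $\eta_3 = 1$ and exactly one of $\eta_1, \eta_2$ is trivial, and that $S(f,1) = q^2-q-1$. For large $q$ these $2q-3$ sums exceed the ``non-degenerate'' bound $2q^{3/2}$.
\end{example}

The following is our answer to Problem \ref{problem0}.

\begin{thm} \label{thm:main}
Let $M$ be a perverse sheaf on $T_n$, let $\Gamma$ be a box of width $N$, and let $j \geq 1$.
\begin{enumerate}
\item \label{main:count} The proportion of $\eta \in \Gamma$ such that $h^i(M_\eta) \neq 0$ for some $i \geq j$ is at most $e(M)/N^j$.
\item \label{main:mult} If $N > j$, then $\avg_{\eta \in \Gamma} h^j(M_\eta) \leq e(M)/N^j$.
\item \label{main:bezout} $\avg_{\eta \in \Gamma} \sum_{i \geq 0} (N-1)^i h^i(M_\eta) \leq r(M)$.
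\end{enumerate}
The same assertions hold if each $h^i(M_\eta)$ is replaced by $\dim H^{-i}(T_n, M_\eta)$.
\end{thm}

We say that $\eta$ is {\em clean} for $M$ if the natural map $R\Gamma_c(T_n, M_\eta) \to R\Gamma(T_n, M_\eta)$ is an isomorphism. In that case both sides are concentrated in degree zero by Artin's vanishing theorem, and have dimension $\chi(M)$.

\begin{thm} \label{thm:clean}
Let $M$ be a perverse sheaf on $T_n$ and $\Gamma$ be a box of width $N$. The proportion of $\eta \in \Gamma$ which are not clean for $M$ is at most $(r^\pm(M) - \chi(M))/N$.
\end{thm}

\begin{rem} \label{rem:sharp}
These bounds are attained for all $n \geq 1$ and all $j \leq n$. Take $M$ from Example \ref{ex:gauss} with $m = j$, and let each $\Gamma_i$ consist of $N$ characters including the trivial one. Then all three assertions of Theorem \ref{thm:main} are equalities.

For Theorem \ref{thm:clean}, let $\theta \neq 1$, and let $M$ be $\scrK_\theta(x_1-1)[1]$ on the curve $x_2 = \cdots = x_n = 1$, extended by zero. Then $\chi(M) = 1$ and $r^\pm(M) = 3$, and $\eta$ fails to be clean exactly when $\eta_1 \in \{1, \theta^{-1}\}$. So equality holds if $\Gamma_1$ consists of $N$ characters including these two.
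\end{rem}

Now fix an embedding of $\ql$ in $\mathbb{C}$. If $M$ is defined over $\ff_q$, we write $S(M,\eta)$ for the sum over $x \in (\ff_q^*)^n$ of $\eta(x)$ times the trace of Frobenius on $M$ at $x$.

\begin{cor} \label{cor:sums}
Let $M$ be a perverse sheaf on $\gm^n$ over $\ff_q$ which is mixed of weights $\leq w$, and let $j \geq 1$. Then
\begin{align*}
|S(M,\eta)| \leq r(M)(1+\sqrt q)^{j-1}q^{w/2}
\end{align*}
for all but at most $e(M)(q-1)^{n-j}$ characters $\eta$ of $(\ff_q^*)^n$.
\end{cor}

\subsection{}
We return to Laurent polynomials. Given $f$, write $P_f := \scrL(f)[n]$ and $\chi_f := \chi(P_f)$. The integer $\chi_f$ is nonnegative (Section \ref{sec:AS}), so it can be dropped from the bounds below.

\begin{thm} \label{thm:newton}
Let $f$ be any Laurent polynomial in $n$ variables over $\ff_q$, and let $\Delta$ be an $n$-dimensional lattice polytope containing the origin and the exponents of $f$. Let $j \geq 1$, and let $\eta$ run over the characters of $(\ff_q^*)^n$.
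\begin{enumerate}
\item \label{newton:count} For all but at most $(\vol(\Delta) - \chi_f)(q-1)^{n-j}$ characters $\eta$,
\begin{align*}
|S(f,\eta)| \leq \vol(\Delta)(1+\sqrt q)^{j-1}q^{n/2}.
\end{align*}
\item \label{newton:mult} If $j \leq q-2$, then $\sum_\eta \dim H^{n+j}_c(T_n, \scrL(f)_\eta) \leq (\vol(\Delta) - \chi_f)(q-1)^{n-j}$.
\item \label{newton:clean} All but at most $(2^n\vol(\Delta) - \chi_f)(q-1)^{n-1}$ characters are clean for $P_f$.
\end{enumerate}
\end{thm}

In particular, the estimate $|S(f,\eta)| \leq \vol(\Delta)q^{n/2}$ from the non-degenerate case holds for {\em every} $f$, outside a set of characters of density at most $\vol(\Delta)/(q-1)$.

\begin{thm} \label{thm:nonsplit}
Let $T$ be an $n$-dimensional torus over $\ff_q$, not necessarily split, and let $f$ be a regular function on $T$ defined over $\ff_q$. Let $\Delta$ be a Galois stable $n$-dimensional polytope with vertices in the character lattice of $T_k$, containing the origin and the exponents of $f$. For each character $\eta$ of $T(\ff_q)$, let $\scrK_\eta$ be the rank one sheaf attached to $\eta$ by the Lang isogeny. Then for $1 \leq j \leq q-2$,
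\begin{align*}
\sum_\eta \dim H^{n+j}_c(T_k, \scrL(f) \otimes \scrK_\eta) \leq \vol(\Delta)\frac{(q+n)^n}{(q-1)^j}.
\end{align*}
\end{thm}

\begin{rem} \label{rem:complexity}
Fix a projective embedding of $\gm^n$ over $\mathbb{Z}$. By the continuity theorems of \cite{QST}, the sums of the Betti numbers of the twists defining $r(M)$ and $r^\pm(M)$ are at most a constant times the complexity of $M$, and this constant is independent of $p$ and $M$. So the bounds in Theorems \ref{thm:main} and \ref{thm:clean} are at most linear in the complexity, uniformly in the characteristic.
\end{rem}

\begin{rem}
Our bounds are optimal in the class of all perverse sheaves. A particular sheaf may have far fewer exceptional characters, and we do not claim that the exponent $n-j$ is the right one for irreducible sheaves with $\chi > 0$. On non-split tori we treat only the sheaves $\scrL(f)$, and not arbitrary perverse sheaves.
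\end{rem}

\part{Flag multiplicities} \label{part:flag}

\section{Preliminary observations} \label{sec:prelim}

\subsection{} \label{sec:facts}
We write $\pi: T_n \to T_{n-1}$ for the projection which forgets $x_n$. We use the following standard facts.
\begin{enumerate}[label=(F\arabic*)]
\item \label{F:artin} If $\phi$ is an affine morphism, then $R\phi_!$ preserves $\pD^{\geq 0}$ and $R\phi_*$ preserves $\pD^{\leq 0}$. If $\phi$ is also quasi-finite, both functors preserve perversity \cite[4.1.1--4.1.3]{BBD}.
\item \label{F:smooth} The functor $R\pi_!$ maps $\pD^{\leq 0}$ to $\pD^{\leq 1}$. The functor $G \mapsto \pi^*G[1]$ on perverse sheaves is exact and fully faithful, and its essential image is closed under subquotients \cite[4.2.4--4.2.6]{BBD}.
\item \label{F:length} Perverse sheaves have finite length \cite[4.3.1]{BBD}.
\item \label{F:fourier} For a variety $S$, the Fourier transform $\FT_S$ on $\aff^m \times S$ preserves perversity, and it does not change if the direct image with compact supports in its definition is replaced by the ordinary direct image \cite[1.3.1.1 and 1.3.2.3]{La87}.
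\end{enumerate}
We say that a perverse sheaf on $T_n$ is a {\em pullback} if it is isomorphic to $\pi^*G[1]$ for a perverse sheaf $G$ on $T_{n-1}$. Tensoring with a lisse sheaf of rank one is an exact autoequivalence on perverse sheaves, so it preserves simplicity.

\begin{lemma} \label{lemma:tame}
For every complex $K$ on $T_n$ and every character $\eta$, we have $\chi(K_\eta) = \chi(K)$.
\end{lemma}

\begin{proof}
It suffices to twist by a single $\scrK_\theta(x_i)$. Pushing forward along $x_i$ and using the projection formula, we reduce to the case of one constructible sheaf on $\gm$. The Grothendieck--Ogg--Shafarevich formula expresses its Euler characteristic in terms of the generic rank, the dimensions of the stalks and the Swan conductors. None of these changes upon tensoring with $\scrK_\theta$, which is lisse and tame of rank one.
\end{proof}

\begin{lemma} \label{lemma:fourier}
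Let $\varphi: T_n \to \aff^n$ be either $(x_1, \ldots, x_n)$ or $(x_1 + x_1^{-1}, \ldots, x_n + x_n^{-1})$. Let $M$ be a perverse sheaf on $T_n$, and write $M(t) := M \otimes \scrL(t \cdot \varphi)$ for $t \in k^n$. There is an integer $\rho \geq 0$ such that
\begin{enumerate}
\item \label{fourier:generic} for all $t$ in a dense open set, $h^0(M(t)) = \rho$ and $h^j(M(t)) = 0$ for $j \neq 0$;
\item \label{fourier:special} for {\em every} $t$, $h^0(M(t)) \leq \rho$.
\end{enumerate}
\end{lemma}

\begin{proof}
The map $\varphi$ is affine and quasi-finite. By \ref{F:artin} and \ref{F:fourier}, the complex $F := \FT(R\varphi_!M)$ is perverse on $\aff^n$. By proper base change, the stalk of $\scrH^{j-n}(F)$ at $t$ is $H^j_c(T_n, M(t))$. Both assertions now follow from Lemma \ref{lemma:lowest}.
\end{proof}

The integer $\rho$ is $r(M)$ for the first choice of $\varphi$, and $r^\pm(M)$ for the second. Being Euler characteristics, $r$ and $r^\pm$ are additive in short exact sequences. By Lemma \ref{lemma:tame} they do not change when $M$ is twisted by a character.

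\begin{lemma} \label{lemma:dichotomy}
Let $P$ be a simple perverse sheaf on $T_n$, where $n \geq 1$.
\begin{enumerate}
\item \label{dichotomy:pullback} If $P \cong \pi^*G[1]$, then $r(P) = r(G)$.
\item \label{dichotomy:other} If $P$ is not a pullback, then $R\pi_!P$ is perverse and $r(R\pi_!P) \leq r(P)$.
\end{enumerate}
\end{lemma}

\begin{proof}
The first assertion follows from the K\"unneth formula, since $\scrL(t_nx_n)[1]$ has Euler characteristic $1$ on $\gm$ for $t_n \neq 0$.

For the second, put $Q := R\pi_!P$. By \ref{F:artin} and \ref{F:smooth}, $Q$ lies in perverse degrees $0$ and $1$. Suppose $G := \pH^1(Q)$ is nonzero. Then the truncation map $Q \to G[-1]$ is nonzero, and by adjunction it gives a nonzero map $P \to \pi^!G[-1] = \pi^*G[1]$. Since $P$ is simple, it is a subobject of $\pi^*G[1]$, and hence a pullback by \ref{F:smooth}. This contradiction shows that $Q$ is perverse. Now for generic $t' \in k^{n-1}$, Lemma \ref{lemma:fourier} and the projection formula give
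\begin{align*}
r(Q) = h^0(Q(t')) = h^0(P(t',0)) \leq r(P). &\qedhere
\end{align*}
\end{proof}

\section{The B\'ezout inequality for flag multiplicities} \label{sec:flag}

\begin{defn} \label{defn:flag}
To each perverse sheaf $M$ on $T_n$ we attach a polynomial
\begin{align*}
\scrN_M(X_1, \ldots, X_n) = \sum_{I \subseteq \{1, \ldots, n\}} m_I(M) \prod_{i \in I} X_i
\end{align*}
by induction on $n$, as follows.
\begin{enumerate}[label=(\alph*)]
\item If $n = 0$, then $M$ is a vector space and $\scrN_M := \dim M$.
\item If $M$ is simple and isomorphic to $\pi^*G[1]$, then $\scrN_M := X_n\scrN_G$.
\item If $M$ is simple and not a pullback, then $\scrN_M := \scrN_{R\pi_!M}$.
\item In general $\scrN_M$ is the sum of $\scrN_P$ over the Jordan--H\"older factors $P$ of $M$, counted with multiplicity. In particular $\scrN_0 = 0$.
\end{enumerate}
This is well defined by \ref{F:smooth}, \ref{F:length} and Lemma \ref{lemma:dichotomy}. The coefficients $m_I(M)$ are nonnegative integers, which we call the {\em flag multiplicities} of $M$.
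\end{defn}

\begin{example}
Let $f$ be as in Example \ref{ex:degenerate}, and let $Z \subset T_2$ be the union of the curves $x_1 = 1$ and $x_2 = 1$. Then $R\pi_!P_f$ is an extension of the constant perverse sheaf on $Z$ by the one on $T_2$. Its simple factors are the constant perverse sheaves on $T_2$, on each of the two curves, and on the point $(1,1)$. Consequently $\scrN_{P_f} = X_1X_2 + X_2 + X_1 + 1$.
\end{example}

\begin{prop} \label{prop:betti}
For every perverse sheaf $M$ on $T_n$ and every $j \geq 0$,
\begin{align*}
h^j(M) \leq \sum_I \binom{|I|}{j} m_I(M).
\end{align*}
Moreover, $m_\emptyset(M) = \chi(M)$.
\end{prop}

\begin{proof}
By \ref{F:artin}, $h^j(M) = 0$ for $j < 0$. Put $H_M(z) := \sum_j h^j(M)z^j$. We have to show that $H_M(z) \leq \scrN_M(1+z, \ldots, 1+z)$ coefficient by coefficient, and that the two sides agree at $z = -1$. We use induction on $n$, the case $n = 0$ being clear.

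In a short exact sequence each $h^j$ is subadditive, while $\chi$ and $\scrN$ are additive. So we may assume that $M$ is simple. If $M \cong \pi^*G[1]$, then $H_M(z) = (1+z)H_G(z)$ by the K\"unneth formula. Otherwise $H_M = H_{R\pi_!M}$. In both cases the claim follows from Definition \ref{defn:flag} and the inductive hypothesis.
\end{proof}

The next result is the key step.

\begin{thm} \label{thm:bezout}
Let $M$ be a perverse sheaf on $T_n$ and $\Gamma = \Gamma_1 \times \cdots \times \Gamma_n$ be a box. Put $N_i := |\Gamma_i|$. Then
\begin{align} \label{eq:bezout}
\avg_{\eta \in \Gamma} \scrN_{M_\eta}(N_1, \ldots, N_n) \leq r(M).
\end{align}
\end{thm}

\begin{proof}
For $n = 0$ both sides equal $\dim M$. Let $n \geq 1$ and assume the theorem on $T_{n-1}$. Both sides of \eqref{eq:bezout} are additive in $M$, so we may assume that $M$ is simple. Write $\Gamma' := \Gamma_1 \times \cdots \times \Gamma_{n-1}$ and $\vec N' := (N_1, \ldots, N_{n-1})$. For $\theta \in \Gamma_n$ put $M^\theta := M \otimes \scrK_\theta(x_n)$, and recall that $r(M^\theta) = r(M)$. If $\eta' \in \Gamma'$, then $M_{(\eta',\theta)}$ is the tensor product of $M^\theta$ with a lisse rank one sheaf coming from $T_{n-1}$. In particular, it is a pullback if and only if $M^\theta$ is.

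\subsubsection{}
First suppose that no $M^\theta$ with $\theta \in \Gamma_n$ is a pullback. By Lemma \ref{lemma:dichotomy}, each $Q^\theta := R\pi_!M^\theta$ is perverse and satisfies $r(Q^\theta) \leq r(M)$. The projection formula gives $R\pi_!M_{(\eta',\theta)} = (Q^\theta)_{\eta'}$. So the left hand side of \eqref{eq:bezout} equals
\begin{align*}
\avg_{\theta \in \Gamma_n}\ \avg_{\eta' \in \Gamma'} \scrN_{(Q^\theta)_{\eta'}}(\vec N') \leq \avg_{\theta \in \Gamma_n} r(Q^\theta) \leq r(M).
\end{align*}

\subsubsection{}
Now suppose that $M^{\theta_0} \cong \pi^*G[1]$ for some $\theta_0 \in \Gamma_n$. Then
\begin{align*}
M_{(\eta',\theta)} \cong G_{\eta'} \boxtimes \scrK_{\theta/\theta_0}[1].
\end{align*}
If $\theta \neq \theta_0$, this simple perverse sheaf is not a pullback, since it is not constant along the fibers of $\pi$. Its direct image under $R\pi_!$ vanishes, because a nontrivial Kummer sheaf on $\gm$ has no cohomology. Hence $\scrN_{M_{(\eta',\theta)}} = 0$. If $\theta = \theta_0$, then $\scrN_{M_{(\eta',\theta)}} = X_n\scrN_{G_{\eta'}}$. So the left hand side of \eqref{eq:bezout} equals
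\begin{align*}
\frac{1}{N_n} \cdot N_n \cdot \avg_{\eta' \in \Gamma'} \scrN_{G_{\eta'}}(\vec N') \leq r(G) = r(M),
\end{align*}
where the last equality is assertion \eqref{dichotomy:pullback} of Lemma \ref{lemma:dichotomy}.
\end{proof}

\subsection{} \label{sec:consequences}
Let $\Gamma$ be a box of width $N$. The flag multiplicities are nonnegative, so we may replace each $N_i$ by $N$ in \eqref{eq:bezout}. Moreover $m_\emptyset(M_\eta) = \chi(M)$ for all $\eta$, by Proposition \ref{prop:betti} and Lemma \ref{lemma:tame}. It follows that
\begin{align} \label{eq:excess}
\avg_{\eta \in \Gamma} \sum_{I \neq \emptyset} N^{|I|}m_I(M_\eta) \leq e(M).
\end{align}
For $j \geq 1$, let $E_j$ be the set of $\eta \in \Gamma$ such that $m_I(M_\eta) \neq 0$ for some $I$ with $|I| \geq j$. For $\eta \in E_j$ the inner sum in \eqref{eq:excess} is at least $N^j$, so that
\begin{align} \label{eq:Ej}
|E_j| \leq e(M)|\Gamma|/N^j.
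\end{align}
Finally, Theorem \ref{thm:bezout} for a box with one element gives, for every $\eta$,
\begin{align} \label{eq:single}
\sum_I m_I(M_\eta) \leq r(M).
\end{align}

\subsection{Proof of Theorem \ref{thm:main}}
If $h^i(M_\eta) \neq 0$ for some $i \geq j$, then $\eta \in E_j$ by Proposition \ref{prop:betti}. So assertion \eqref{main:count} follows from \eqref{eq:Ej}.

For $m \geq j$ the ratio $\binom{m+1}{j}/\binom{m}{j} = (m+1)/(m+1-j)$ is at most $j+1$. Hence $\binom{m}{j} \leq N^{m-j}$ if $N > j$. Assertion \eqref{main:mult} now follows from Proposition \ref{prop:betti} and \eqref{eq:excess}.

Proposition \ref{prop:betti} also gives $\sum_i (N-1)^ih^i(M_\eta) \leq \scrN_{M_\eta}(N, \ldots, N)$. Together with Theorem \ref{thm:bezout} this proves assertion \eqref{main:bezout}.

It remains to consider ordinary cohomology. Let $DM$ be the Verdier dual of $M$. Then $H^{-i}(T_n, M_\eta)$ is dual to $H^i_c(T_n, (DM)_{\eta^{-1}})$. Euler characteristics with and without compact supports agree \cite{La81}, so $\chi(DM) = \chi(M)$ and $r(DM) = r(M)$. We conclude by applying the above to $DM$ and the box $\Gamma^{-1}$. \qed

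\subsection{Proof of Corollary \ref{cor:sums}}
By Deligne's theorem \cite[3.3.1 and 6.2.3]{De80}, the eigenvalues of Frobenius on $H^i_c(T_n, M_\eta)$ have absolute value at most $q^{(w+i)/2}$. The trace formula and Proposition \ref{prop:betti} give
\begin{align*}
|S(M,\eta)| \leq q^{w/2}\sum_i h^i(M_\eta)q^{i/2} \leq q^{w/2}\sum_I m_I(M_\eta)(1+\sqrt q)^{|I|}.
\end{align*}
If $\eta \notin E_j$, then only the sets $I$ with $|I| \leq j-1$ contribute. The corollary follows from \eqref{eq:single}, and from \eqref{eq:Ej} with $N = q-1$. \qed

\section{Forgetting supports} \label{sec:clean}
In this section we prove Theorem \ref{thm:clean}. Throughout, $\varphi$ is the finite map $(x_1 + x_1^{-1}, \ldots, x_n + x_n^{-1})$, and $K(t) := K \otimes \scrL(t \cdot \varphi)$. We write $\iota: \gm \to \pp^1$ for the inclusion. We start with the one-dimensional case, which is a variant of the count in \cite{Ka12}.

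\begin{lemma} \label{lemma:curve}
Let $K$ be a perverse sheaf on $\gm$.
\begin{enumerate}
\item \label{curve:positive} If $K \neq 0$, then $r^\pm(K) > 0$.
\item \label{curve:count} There are at most $r^\pm(K) - \chi(K)$ characters $\theta$ such that $R\iota_*K_\theta$ has a nonzero stalk at $0$ or at $\infty$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\scrF := \scrH^{-1}(K)$, and let $V_0, V_\infty$ be the representations of the inertia groups at $0$ and $\infty$ on its generic stalk. The Grothendieck--Ogg--Shafarevich formula reads
\begin{align*}
\chi(K) &= \sw(V_0) + \sw(V_\infty) + a,\ \text{where} \\
a &:= \sum_{x \in \gm}\big(\rk \scrF - \dim \scrF_x + \sw_x(\scrF) + \dim \scrH^0(K)_x\big).
\end{align*}
Here $a \geq 0$ since $\scrF$ has no punctual sections, and $a$ does not change if $K$ is tensored with a lisse sheaf of rank one.

Let $s \in \{0, \infty\}$, and let $L_t$ be the inertia character at $s$ of $\scrL(t(x + x^{-1}))$. It has break $1$ for $t \neq 0$. Let $W$ be an irreducible constituent of $V_s$, with break $\lambda$. Then $W \otimes L_t$ is irreducible, so it has a single break. If $t \neq 0$, this break is at most $\max\{\lambda, 1\}$, with equality when $\lambda \neq 1$ \cite[Chapter 1]{Ka88}. If $\lambda = 1$ and $W \otimes L_{t_0}$ has break less than $1$, then $W \otimes L_t = (W \otimes L_{t_0}) \otimes L_{t-t_0}$ has break $1$ for all $t \neq t_0$. Thus the break of $W \otimes L_t$ is $\max\{\lambda, 1\}$ for all but finitely many $t$. Consequently,
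\begin{align*}
r^\pm(K) = a + \sum_\lambda \max\{\lambda, 1\},
\end{align*}
where $\lambda$ runs over the breaks of $V_0$ and $V_\infty$ with multiplicity. If $\scrF \neq 0$, the last sum is positive. If $\scrF = 0$ and $K \neq 0$, then $a > 0$. This proves the first assertion.

The formula also shows that $r^\pm(K) - \chi(K)$ is at least the sum of the dimensions of the tame parts of $V_0$ and $V_\infty$. Up to a shift, the stalk of $R\iota_*K_\theta$ at $s$ is the cohomology of the inertia group with coefficients in $V_s \otimes \scrK_\theta$. It vanishes unless the inertia character of $\scrK_{\theta^{-1}}$ occurs in the tame part of $V_s$. Distinct $\theta$ have distinct inertia characters at $s$, and the second assertion follows.
\end{proof}

\begin{lemma} \label{lemma:positive}
If $B$ is a nonzero complex on $T_n$, then $R\Gamma_c(T_n, B(t)) \neq 0$ for generic $t$.
\end{lemma}

\begin{proof}
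For generic $t$, assertion \eqref{fourier:generic} of Lemma \ref{lemma:fourier} shows that the perverse spectral sequence degenerates, and that $h^j(B(t)) = r^\pm(\pH^j(B))$. So it suffices to prove that $r^\pm(G) > 0$ for every simple perverse sheaf $G$. This is clear for $n = 0$, and for $n = 1$ it is part of Lemma \ref{lemma:curve}. We proceed by induction on $n$.

For $c \in k$ put $G^c := G \otimes \scrL(c(x_n + x_n^{-1}))$. Choose a fiber of $\pi$ on which $G$ is nonzero. By proper base change and the case $n = 1$ applied to this fiber, $R\pi_!G^c \neq 0$ for all but finitely many $c$. Moreover $G^c$ is a pullback for at most one $c$. Indeed, a nonzero constant sheaf on the fiber does not remain constant when tensored with a nontrivial sheaf of rank one. By Lemma \ref{lemma:dichotomy} we can therefore choose $c$ such that $Q := R\pi_!G^c$ is perverse and nonzero. For generic $t' \in k^{n-1}$, Lemma \ref{lemma:fourier} and the inductive hypothesis give
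\begin{align*}
r^\pm(G) \geq h^0(G(t',c)) = h^0(Q(t')) = r^\pm(Q) > 0. &\qedhere
\end{align*}
\end{proof}

\subsection{}
Let $M$ be a perverse sheaf on $T_n$ with $n \geq 1$, and write again $M^\theta := M \otimes \scrK_\theta(x_n)$. We call $\theta$ {\em bad} if the map $R\pi_!M^\theta \to R\pi_*M^\theta$ is not an isomorphism. Let $r'(M)$ be the value of $\chi(M(t',0))$ for generic $t' \in k^{n-1}$; this value exists by constructibility.

\begin{prop} \label{prop:bad}
There are at most $r^\pm(M) - r'(M)$ bad characters.
\end{prop}

\begin{proof}
Let $\Theta$ be any finite set of bad characters. We show that $|\Theta| \leq r^\pm(M) - r'(M)$. For $s \in \{0, \infty\}$, let $B_{\theta,s}$ be the restriction of $R(1 \times \iota)_*M^\theta$ to $T_{n-1} \times \{s\}$. The cone of $R\pi_!M^\theta \to R\pi_*M^\theta$ is $B_{\theta,0} \oplus B_{\theta,\infty}$. So for each $\theta \in \Theta$, at least one of these two complexes is nonzero.

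\subsubsection{}
Let $\varphi': T_{n-1} \to \aff^{n-1}$ consist of the first $n-1$ components of $\varphi$. For a variety $S$ and a complex $B$ on $T_{n-1} \times S$, put
\begin{align*}
\Phi_S(B) := \FT_S((\varphi' \times 1)_*B).
\end{align*}
This functor preserves perversity. It commutes with base change in $S$, and with tensoring by lisse sheaves on $S$. It also commutes with $R(1 \times \iota)_*$. Indeed, by \ref{F:fourier} it is a composition of ordinary direct images, a smooth pullback, a shift, and a tensor product with a lisse sheaf. It follows that
\begin{align} \label{eq:boundary}
\Phi_{\{s\}}(B_{\theta,s}) \cong \big(R(1 \times \iota)_*(\Phi_{\gm}(M) \otimes \scrK_\theta(x_n))\big)\big|_{\aff^{n-1} \times \{s\}}.
\end{align}

\subsubsection{}
For $t' \in k^{n-1}$ let $K := R(x_n)_!M(t',0)$, so that $K[n-1]$ is the restriction of $\Phi_{\gm}(M)$ to $\{t'\} \times \gm$. We claim that the following hold for generic $t'$:
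\begin{enumerate}[label=(\roman*)]
\item $K$ is perverse;
\item $\chi(K) = r'(M)$ and $r^\pm(K) = r^\pm(M)$;
\item for each $\theta \in \Theta$, the complex $R\iota_*K_\theta$ has a nonzero stalk at $0$ or at $\infty$.
\end{enumerate}
For (i), note that $K \in \pD^{\geq 0}$ by \ref{F:artin}. Since $\Phi_{\gm}(M)$ is perverse, its cohomology sheaf of degree $a-(n-1)$ has support of dimension at most $n-1-a$. Hence for generic $t'$ the support of $\scrH^a(K)$ has dimension at most $-a$, i.e.\ $K \in \pD^{\leq 0}$.

For (ii), note that $\chi(K(c)) = \chi(M(t',c))$ for all $c \in k$. For generic $t'$, the line $\{t'\} \times \aff^1$ meets the open set from Lemma \ref{lemma:fourier}.

For (iii), we apply Deligne's generic base change theorem \cite[Th.\ finitude, 1.9]{De77} to the finitely many $\theta \in \Theta$. Over a dense open subset of $\aff^{n-1}$, the direct image in \eqref{eq:boundary} then commutes with restriction to $t'$. This gives
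\begin{align*}
R\Gamma_c(T_{n-1}, B_{\theta,s}(t')) \cong (R\iota_*K_\theta)_s,
\end{align*}
and (iii) follows from Lemma \ref{lemma:positive}.

By (i), (ii) and (iii), assertion \eqref{curve:count} of Lemma \ref{lemma:curve} gives the required bound on $|\Theta|$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:clean}}
We use induction on $n$, the case $n = 0$ being trivial. Suppose $\theta$ is not bad. Then $Q := R\pi_!M^\theta \cong R\pi_*M^\theta$ is perverse by \ref{F:artin}. Lemma \ref{lemma:tame} gives $r^\pm(Q) = r'(M)$ and $\chi(Q) = \chi(M)$. By the projection formula for lisse sheaves, $(\eta', \theta)$ is clean for $M$ if and only if $\eta'$ is clean for $Q$. By induction this fails for a proportion at most $(r'(M) - \chi(M))/N$ of the $\eta' \in \Gamma_1 \times \cdots \times \Gamma_{n-1}$. There are only finitely many bad characters, so such a $\theta$ exists, and in particular $r'(M) \geq \chi(M)$.

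By Proposition \ref{prop:bad}, the bad characters form a proportion at most $(r^\pm(M) - r'(M))/N$ of $\Gamma_n$. The theorem follows by adding the two bounds. \qed

\part{Estimates in terms of Newton polytopes} \label{part:newton}

\section{Split tori} \label{sec:split}

\subsection{} \label{sec:AS}
We need one more input, the theorem of Adolphson and Sperber \cite{AS87} on the degree of the $L$-function of an exponential sum. In cohomological terms it says the following. Let $g$ be {\em any} Laurent polynomial in $n$ variables over a finite field, with exponents in a polytope $\Delta$ which contains the origin. Then
\begin{align} \label{eq:AS}
0 \leq \chi(\scrL(g)[n]) \leq \vol(\Delta).
\end{align}
Every Laurent polynomial over $k$ is defined over a finite field, so \eqref{eq:AS} applies to it.

\subsection{Proof of Theorem \ref{thm:newton}}
Multiplying $f$ by a constant, we may assume that $\psi$ is induced by the fixed character of $\ff_p$. The polytope $\Delta$ need not contain the standard basis vectors, so we first change coordinates by an isogeny. Choose linearly independent lattice points $a_1, \ldots, a_n \in \Delta$. The map
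\begin{align*}
\alpha := (x^{a_1}, \ldots, x^{a_n}): T_n \to T_n
\end{align*}
is finite and defined over $\ff_q$. Let $\Gamma$ be the group of characters of $(\ff_q^*)^n$. For $\xi \in \Gamma$ put $M[\xi] := \alpha_*((P_f)_\xi)$. This is a perverse sheaf defined over $\ff_q$, of weights $\leq n$.

\subsubsection{}
By the projection formula and Lemma \ref{lemma:tame}, $\chi(M[\xi]) = \chi_f$. In the same way, $r(M[\xi])$ and $r^\pm(M[\xi])$ are the generic values of $\chi(\scrL(g)[n])$ for, respectively,
\begin{align*}
g = f + \sum_i t_ix^{a_i} \qquad \text{and} \qquad g = f + \sum_i t_i(x^{a_i} + x^{-a_i}).
\end{align*}
So \eqref{eq:AS} and $n$ applications of Lemma \ref{lemma:reflect} give
\begin{align} \label{eq:rvol}
r(M[\xi]) \leq \vol(\Delta), \qquad r^\pm(M[\xi]) \leq 2^n\vol(\Delta).
\end{align}

\subsubsection{}
For $\theta \in \Gamma$ we have
\begin{align*}
M[\xi]_\theta \cong \alpha_*((P_f)_\eta), \quad \text{where}\ \eta := \xi \cdot (\theta \circ \alpha).
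\end{align*}
Since $\alpha$ is finite, $M[\xi]_\theta$ and $(P_f)_\eta$ have the same cohomology, with or without compact supports, and $\theta$ is clean for $M[\xi]$ if and only if $\eta$ is clean for $P_f$. Also $|S(M[\xi], \theta)| = |S(f,\eta)|$.

Fix $\xi$. Apply Corollary \ref{cor:sums}, assertion \eqref{main:mult} of Theorem \ref{thm:main}, and Theorem \ref{thm:clean} to $M[\xi]$ and the box $\Gamma$, and use \eqref{eq:rvol}. Then average the resulting bounds over $\xi \in \Gamma$. As $(\xi,\theta)$ runs over $\Gamma \times \Gamma$, every $\eta \in \Gamma$ occurs exactly $|\Gamma|$ times. We thus obtain the three assertions of the theorem. \qed

\begin{example}
Assertion \eqref{newton:mult} of Theorem \ref{thm:newton} can be an equality for polytopes of arbitrarily large volume. Let $1 \leq j < n$, let $d$ be prime to $p$, and take
\begin{align*}
f = x_{j+1} + \cdots + x_{n-1} + x_n^d, \qquad \Delta = \conv\{0, e_1, \ldots, e_{n-1}, de_n\},
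\end{align*}
where the $e_i$ are the standard basis vectors. Then $\vol(\Delta) = d$ and $\chi_f = 0$. By the K\"unneth formula, $H^{n+j}_c(T_n, \scrL(f)_\eta)$ has dimension $d$ for each of the $(q-1)^{n-j}$ characters with $\eta_1 = \cdots = \eta_j = 1$.
\end{example}

\section{Non-split tori} \label{sec:nonsplit}
The characters of a non-split torus do not in general form a box. We get around this by passing to the Lang cover, and then pushing forward along an isogeny which makes a whole box of characters act trivially.

\subsection{Proof of Theorem \ref{thm:nonsplit}}
The Frobenius endomorphism $F$ of $T$ acts on the character lattice of $T_k$ as $qA$, where $A$ is an automorphism of finite order which generates the Galois action. By assumption $A\Delta = \Delta$. Let $L(x) := F(x)x^{-1}$ be the Lang isogeny. Since $L_*\ql = \bigoplus_\eta \scrK_\eta$, we have
\begin{align} \label{eq:lang}
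\bigoplus_\eta H^{n+j}_c(T_k, \scrL(f) \otimes \scrK_\eta) \cong H^{n+j}_c(T_k, \scrL(f \circ L)).
\end{align}
The exponents of $f \circ L$ lie in $(qA-1)\Delta$, which is contained in the Minkowski sum
\begin{align*}
\tilde\Delta := q\Delta + (-\Delta).
\end{align*}

\subsubsection{}
Choose linearly independent lattice points $a_1, \ldots, a_n \in \Delta$, and put
\begin{align*}
\beta := (x^{(q-1)a_1}, \ldots, x^{(q-1)a_n}): T_k \to T_n, \qquad M := \beta_*\scrL(f \circ L)[n].
\end{align*}
The map $\beta$ is finite, so $M$ is perverse, and $h^j(M)$ is the dimension of \eqref{eq:lang}. The origin and the points $(q-1)a_i$ lie in $\tilde\Delta$. Therefore \eqref{eq:AS} gives $r(M) \leq \vol(\tilde\Delta)$ and $\chi(M) \geq 0$.

\subsubsection{}
Let $\Gamma$ be the box of width $q-1$ formed by the characters $\theta$ of $T_n$ with $\theta^{q-1} = 1$. The map $\beta$ factors through the $(q-1)$-th power map of $T_n$, so the Kummer sheaf of each $\theta \in \Gamma$ becomes trivial after pulling back by $\beta$. Thus $M_\theta \cong M$ for all $\theta \in \Gamma$. Assertion \eqref{main:mult} of Theorem \ref{thm:main} now gives
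\begin{align*}
h^j(M) \leq \frac{e(M)}{(q-1)^j} \leq \frac{\vol(\tilde\Delta)}{(q-1)^j}.
\end{align*}
Finally, by a classical theorem of Minkowski, a convex body $C \subset \mathbb{R}^n$ with centroid at the origin satisfies $-C \subseteq nC$ \cite[\S 34]{BF34}. So $\tilde\Delta$ is contained in a translate of $(q+n)\Delta$, and $\vol(\tilde\Delta) \leq (q+n)^n\vol(\Delta)$. \qed

\part{Appendix}
\appendix

\section{Two auxiliary lemmas}

\begin{lemma} \label{lemma:lowest}
Let $F$ be a perverse sheaf on $\aff^n$. There is a dense open subset $U$ and a lisse sheaf $\scrF$ on $U$ such that $F|_U \cong \scrF[n]$. Every stalk of $\scrH^{-n}(F)$ has dimension at most $\rk \scrF$.
\end{lemma}

\begin{proof}
Take $U$ on which all cohomology sheaves of $F$ are lisse. Perversity then forces them to vanish on $U$ outside degree $-n$. Let $u: U \to \aff^n$ be the inclusion, and $i: Z \to \aff^n$ be the inclusion of the complement. The complex $i^!F$ lies in $\pD^{\geq 0}$, so its ordinary cohomology sheaves vanish in degrees below $-\dim Z$, and in particular in degree $-n$. Hence the map $\scrH^{-n}(F) \to u_*\scrF$ is injective.

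The strict henselization of $\aff^n$ at any point is irreducible, so the preimage of $U$ in it is connected. The stalk of $u_*\scrF$ at that point is the space of sections of $\scrF$ on this preimage, and so has dimension at most $\rk \scrF$.
\end{proof}

\begin{lemma} \label{lemma:reflect}
Let $\Delta \subset \mathbb{R}^n$ be an $n$-dimensional polytope containing the origin and a point $a$. Then $\vol(\conv(\Delta \cup \{-a\})) \leq 2\vol(\Delta)$.
\end{lemma}

\begin{proof}
For each facet $\sigma$ of $\Delta$, let $v_\sigma(x)$ be the signed normalized volume of the pyramid with base $\sigma$ and apex $x$, the sign being chosen so that $v_\sigma \geq 0$ on $\Delta$. The function $v_\sigma$ is affine, and $\sum_\sigma v_\sigma(a) = \vol(\Delta)$. Adjoining the point $-a$ increases the volume by $\sum_\sigma \max\{0, -v_\sigma(-a)\}$. Since $-v_\sigma(-a) = v_\sigma(a) - 2v_\sigma(0) \leq v_\sigma(a)$, this increase is at most $\vol(\Delta)$.
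\end{proof}

\end{document}
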